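\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Right coideal subalgebras of quantum $SL(2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the right coideal subalgebras of $\mathcal{O}_q(SL_2)$ for every complex $q\neq0$ which is not a root of unity, without assuming self-adjointness, flatness or finite generation. They form an explicit list, apart from one family with unboundedly many moduli, which is governed by Popov's height. This determines the quantum homogeneous spaces of $SL_q(2)$ and the closed invariant subalgebras of $C(SU_q(2))$ for $0<|q|<1$. For roots of unity of odd order and for $q=-1$ we classify the saturated coideal subalgebras, which include all quantum homogeneous spaces.
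\end{abstract}

\maketitle

\section{Introduction}

This paper determines the translation invariant subalgebras of the Hopf algebra $H=\mathcal{O}_q(SL_2)$. A subspace $X\subset H$ is \emph{invariant} if $\delta(X)\subset X\otimes H$, where $\delta$ is the coproduct. An invariant unital subalgebra is called a (right) \emph{coideal subalgebra}.

For $q\in[-1,1]\setminus\{0\}$, Tomatsu \cite{T} classified the self-adjoint coideal subalgebras by means of Wassermann's multiplicity diagrams \cite{W}. De Commer and Yamashita \cite{DY} later classified all ergodic $C^*$-actions of $SU_q(2)$ by weighted graphs. Both works use positivity, which makes the category of equivariant modules semisimple. For a general coideal subalgebra this fails, and less is known. M\"uller and Schneider \cite{MS} studied faithful flatness over Podle\'s' spheres \cite{Pod}. Vocke \cite{V} listed the coideal subalgebras of $U_q(\mathfrak{sl}_2)$ whose Cartan part is a Hopf algebra. At roots of unity, Hopf quotients are classified in \cite{AG,GV}, and Shimizu and Sugitani \cite{SS} found the coideal subalgebras of the small quantum group and its dual for odd order. For $q=1$, Popov \cite{Pop} classified the normal affine $SL_2$-varieties with a dense orbit.

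We remove from Tomatsu's theorem both self-adjointness and the assumption that $q$ is real. The statement needs some notation. Let $q$ not be a root of unity, let $\left(\begin{smallmatrix}x&u\\ v&y\end{smallmatrix}\right)$ be the fundamental matrix, and put $\N=\{0,1,\dots\}$. The highest weight vectors of $H$ span the quantum plane $R=\bigoplus_nR_n$ generated by $x$ and $v$. We write $\gen{S}$ for the invariant subspace generated by $S\subset R$. With $t=x^{-1}v$, every $f\in R_n$ has the form $f(t)x^n$ for a polynomial $f(t)$ of degree at most $n$, whose roots we call the roots of $f$.

For $\Lambda\subset\Z$, $0\neq\omega\in R_2$, $p\in\C^\times$, $r\in\N$, $m\geq1$, $0<\lambda\leq1$ and $N\geq0$, we put
\begin{align*}
H_\Lambda&=\gen{x^iv^j\mid i-j\in\Lambda},\qquad B_\omega=\gen{\C[\omega]},\\
J_{p,r}&=\gen{f\in R_{2n},\ n\in\N\mid f(pq^{2i})=0\text{ for }0\leq i<n+r},\\
P_{m,\lambda}^N&=\gen{x^iv^j\mid i\equiv j \bmod m,\ \lambda i-j\geq N},
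\end{align*}
and $M_p=J_{p,0}$, $P_{m,\lambda}=P^0_{m,\lambda}$. The \emph{mirror image} of a coideal subalgebra is its image under the anti-automorphism $x\leftrightarrow y$, $u\leftrightarrow v$ of $H$. This map preserves $\delta$ and sends $H_\Lambda$ to $H_{-\Lambda}$.

\begin{thm}\label{main}
Let $q\in\C^\times$ not be a root of unity. The coideal subalgebras of $H$ are the following algebras and their mirror images. Here $p\in\C^\times$.
\begin{enumerate}
\item $H_\Lambda$, where $\Lambda$ is a submonoid of $\Z$.
\item $B_\omega\oplus H_{\Lambda\setminus\{0\}}$, where $\omega=xv+\alpha x^2$, $\alpha\neq0$, and $\Lambda\neq\{0\}$ is a submonoid of $\N$ such that $2\notin\Lambda$ and $d+2\in\Lambda$ for $0<d\in\Lambda$.
\item The quantum spheres $B_\omega$ with $\omega\notin\C x^2\cup\C v^2$, and
\begin{enumerate}
\item $\gen{\C[\omega^2]}$, if $\omega$ has the roots $p,-p$;
\item $\gen{\C[\omega]\oplus\eta\,\C[\omega]}$, if $\omega$ has the roots $p,pq^k$ with $k>0$ odd, where $\eta=\prod_{i=0}^{k-1}(t-pq^{2i})\,x^k$;
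\item $\C\oplus\gen{\omega^r\C[\omega]}$, if $\omega$ has the roots $p,pq^{2r}$ with $r\geq2$.
\end{enumerate}
\item $M_p$, $B_\omega+J_{p,r}$ $(r\geq1)$ and $\C\oplus J_{p,r}$ $(r\geq2)$, where $\omega$ has the roots $p,pq^{2r}$.
\item $\gen{x^n\mid n\in\Lambda}$, where $\Lambda$ is a submonoid of $\N$.
\item The coideal subalgebras lying between $P^N_{m,\lambda}$ and $P_{m,\lambda}$ for some $m$, $N$ and rational $\lambda<1$, and increasing unions of such algebras.
\end{enumerate}
\end{thm}

The algebras in (2) and (4) appear to be new. Family (6) cannot be turned into a list with boundedly many parameters (Remark \ref{wild}). Its finitely generated members are classified up to finite birational extension by $m$ and the height $\lambda$, as for $q=1$ (Proposition \ref{height}).

The proof uses products of highest weight vectors, as in \cite{W,T}. The first such product has a closed expression in the quotient ring of $R$. This lets us control common roots along orbits of $t\mapsto q^2t$, an approach borrowed from Artin and Stafford \cite{AS}.

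Sections 2 and 3 contain the tools and the construction of the algebras, and Section 4 proves Theorem \ref{main}. In Section 5 we find the \emph{quantum homogeneous spaces}, that is, the coideal subalgebras over which $H$ is faithfully flat, and return to $C(SU_q(2))$. Sections 6 and 7 deal with roots of unity of odd order and with $q=-1$. There we classify only the saturated coideal subalgebras, a class containing all quantum homogeneous spaces. Roots of unity of even order at least $4$ are not treated.

\section{Preliminaries}

The algebra $H$ has the defining relations
\begin{gather*}
ux=qxu,\quad vx=qxv,\quad yu=quy,\quad yv=qvy,\\
uv=vu,\quad xy-q^{-1}uv=yx-quv=1.
\end{gather*}
It is a noetherian domain of polynomial growth. Hence each subalgebra $A$ is an Ore domain and has a division ring of fractions $\Frac A$. Until the end of Section 5, $q$ is not a root of unity. We write $[n]=(q^n-q^{-n})/(q-q^{-1})$.

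The spaces $L_d=H_{\{d\}}$ form an algebra grading with $x,u\in L_1$ and $v,y\in L_{-1}$. Let $\beta_s$ be the automorphism equal to $s^d$ on $L_d$. A second grading is the \emph{weight}, given by $|x|=|v|=1$ and $|u|=|y|=-1$. The algebra $U_q(\mathfrak{sl}_2)$ acts by $Ka=q^{|a|}a$, $Eu=x$, $Ey=v$, $Fx=u$, $Fv=y$, with $E$ and $F$ killing the other generators, and
\begin{equation}\label{leibniz}
E(ab)=q^{|b|}E(a)b+aE(b),\qquad F(ab)=F(a)b+q^{-|a|}aF(b).
\end{equation}
The invariant subspaces are the submodules, and $\ker E=R$. For invariant $X$ put $X^+=X\cap R$. By complete reducibility, $X=\gen{X^+}$ is spanned by the $F^jf$ with $f\in X^+$. Products of invariant subspaces are invariant.

Let $h$ be the Haar functional. An invariant subspace $X$ contains $1$ if and only if $h(X)\neq0$. The form $h(ab)$ is nondegenerate on $H$, the spaces $\gen{R_n}$ are mutually orthogonal for it, and $h(L_d)=0$ for $d\neq0$.

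The graded quotient ring of $R$ is $\cD=\bigoplus_{n\in\Z}\C(t)x^n$. For $f=f(t)x^m$ and $g=g(t)x^n$ we have
\[
(fg)(t)=f(t)\,g(q^{-m}t).
\]
We write $\ord_af$ for the order of $f(t)$ at $a$. The quotient $H/uH$ is the subring $\bigoplus_{n\in\Z}\C[t]x^n$ of $\cD$, and the quotient map $\pi$ is the identity on $R$. The operator $F$ descends to $H/uH$. Put $z=(xv)^{-1}=t^{-1}x^{-2}$. For $f\in\C[t]x^n$ we have
\begin{equation}\label{inner}
(q-q^{-1})Ff=zf-q^{-n}fz=\frac{f(q^2t)-f(t)}{t}\,x^{n-2}\quad\text{in }H/uH,
\end{equation}
because the first two expressions satisfy \eqref{leibniz} and agree on $x$ and $v$.

\begin{lem}\label{products}
For $f\in R_m$ and $g\in R_n$, the following elements belong to $(\gen f\gen g)^+$:
\begin{align*}
\{f,g\}&=[n]\,zfg-[m+n]\,fzg+[m]\,fgz,\\
\{f,g\}_2&=[n][n-1]F^2(f)g-q^n[2][m-1][n-1]F(f)F(g)\\
&\qquad+q^{2n-2}[m][m-1]fF^2(g).
\end{align*}
\end{lem}

\begin{proof}
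We have $EFf=[m]f$ and $EF^2f=[2][m-1]Ff$. By \eqref{leibniz}, $E$ kills both $\{f,g\}_2$ and $[n]F(f)g-q^n[m]fF(g)$. The latter element therefore lies in $R$ and equals its image under $\pi$. By \eqref{inner} that image is $(q-q^{-1})^{-1}\{f,g\}$.
\end{proof}

\begin{lem}\label{square}
The space $\gen{x^iv^j}^2$ contains $x^{2(i-j)}$ if $i>j$, and $v^{2(j-i)}$ if $j>i$.
\end{lem}

\begin{proof}
Let $V_n$ be the irreducible module of highest weight $n=i+j$, with basis vectors $e_k$ of weight $k$. Put $d=i-j$ and let $\xi$ be the coordinate of $e_d$. Then $\gen{x^iv^j}^2\subset L_{2d}$ consists of the matrix coefficients of $V_n\otimes V_n$ formed with $\xi\otimes\xi$. The summand $V_{2|d|}$ has an extremal vector $\sum_kc_ke_k\otimes e_{2d-k}$. Extremality is a two-term recursion for the $c_k$ with nonzero coefficients, so $c_d\neq0$. Thus $\xi\otimes\xi$ does not vanish on $V_{2|d|}$.
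\end{proof}

For invariant $X$, let $\ini X$ be the sum over $d$ of the projections of $X\cap H_{\geq d}$ to $L_d$. This space is invariant, and $\ini X\cdot\ini Y\subset\ini(XY)$. By complete reducibility, $(\ini X)^+$ is spanned by the \emph{leading monomials} of homogeneous elements of $X^+$, that is, those with the highest power of $v$. In particular $X$ and $\ini X$ have the same multiplicities, and $x^n\in\ini X$ if and only if $x^n\in X$.

\begin{lem}\label{conductor}
Let $A\subset A'$ be coideal subalgebras. Suppose that $A'^+$ is a finitely generated left $A^+$-module contained in the graded quotient ring of $A^+$. Then $A'$ is a finitely generated left $A$-module, and $A$ contains a nonzero invariant left ideal $J$ of $A'$ with $JA\subset J$.
\end{lem}

\begin{proof}
Take homogeneous module generators $f_1,\dots,f_k$ and put $X=\gen{f_1,\dots,f_k}$. Since $AX$ is invariant and contains $A'^+$, it equals $A'$. Choose a homogeneous $0\neq g\in A^+$ with all $f_ig\in A^+$. By \eqref{leibniz}, $F^j(f_i)g\in A+\sum_{l<j}F^l(f_i)A$, so $X\subset\Frac A$ by induction. Hence $Xa\subset A$ for some $0\neq a\in A$, and $J=\{a\in A'\mid A'a\subset A\}$ is nonzero. It is invariant by \eqref{leibniz}, and it has the other properties by definition.
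\end{proof}

\section{Quantum spheres and related algebras}

For $p\in\C^\times$ let $\chi_p$ be the characteristic function of $\{pq^{2i}\mid i\in\N\}\subset\C^\times$. A finite sum of such functions is called a \emph{step function}. For step functions $\varphi,\psi$ let $C(\varphi,\psi)\subset H/uH$ be spanned by the $f\in\C[t]x^n$, $n\in\Z$, satisfying
\begin{equation}\label{bound}
\ord_af\geq\varphi(a)-\psi(q^{-n}a)\quad\text{for all }a\in\C^\times.
\end{equation}
Put $M(\varphi,\psi)=\gen{C(\varphi,\psi)\cap R}$.

\begin{lem}\label{steps}
We have $M(\varphi,\psi)M(\psi,\varphi')\subset M(\varphi,\varphi')$.
\end{lem}

\begin{proof}
The product formula in $\cD$ gives $C(\varphi,\psi)C(\psi,\varphi')\subset C(\varphi,\varphi')$. Step functions satisfy $\varphi(q^2a)\geq\varphi(a)$. So if $f$ satisfies \eqref{bound}, then $f(t)$ and $f(q^2t)$ satisfy it with $n-2$ in place of $n$. By \eqref{inner}, $C(\varphi,\psi)$ is stable under $F$, and hence it contains $\pi(M(\varphi,\psi))$. Therefore $\pi$ maps the product in the statement into $C(\varphi,\varphi')$. It remains to apply this to highest weight vectors.
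\end{proof}

\begin{prop}\label{existence}
The spaces in (1)--(5) of Theorem \ref{main} and the $P_{m,\lambda}$ are coideal subalgebras. Moreover $J_{p,r}$ is a left ideal of $M_p$.
\end{prop}

\begin{proof}
We have $J_{p,r}=M(\chi_p,\chi_{pq^{2r}})$, since in odd degree \eqref{bound} demands infinitely many roots. So $M_p$ is an algebra with the left ideal $J_{p,r}$, and $\C+J_{p,r}$ is an algebra. If $\omega$ has the roots $p,pq^{2r}$ with $r\geq1$, counting roots gives
\begin{equation}\label{meet}
M_p\cap M_{pq^{2r}}=B_\omega+J_{p,r},\qquad B_\omega\cap J_{p,r}=\gen{\omega^r\C[\omega]}.
\end{equation}
This settles (4).

Let $\omega$ have roots $p,p'\in\C^\times$ and put $\varphi=\chi_p+\chi_{p'}$. In degree $2n$ the bounds \eqref{bound} for $M(\varphi,\varphi)$ prescribe exactly the $2n$ roots of $\omega^n$. So $B_\omega$ is the even part of $M(\varphi,\varphi)$, and it is an algebra. The inclusion $\gen{\omega^i}\gen{\omega^j}\subset B_\omega$ says that certain vectors, polynomial in $\omega$, are proportional to powers of $\omega$. This is a closed condition, so it holds for all $\omega\neq0$. The space (3a) is the fixed algebra of $\beta_{\sqrt{-1}}$ in $B_\omega$, and (3c) is $B_\omega\cap(\C+J_{p,r})$.

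Let $p'=pq^k$ with $k>0$ odd, and let $n>0$ be odd. The function $\varphi(a)-\varphi(q^{-n}a)$ equals $1$ at $(n+k)/2$ points of $pq^{2\Z}$, and equals the sign of $n-k$ at $|n-k|/2$ points of $p'q^{2\Z}$. It vanishes elsewhere. Thus $M(\varphi,\varphi)^+$ is zero in degree $n<k$ and one-dimensional in degree $n\geq k$, and $M(\varphi,\varphi)$ is the space (3b).

Finally, $(\gen{x^iv^j}\gen{x^{i'}v^{j'}})^+$ is spanned by monomials $x^{i+i'-l}v^{j+j'-l}$ with $l\geq0$. This settles (1), (5) and $P_{m,\lambda}$.
\end{proof}

Fix $\omega\notin\C x^2\cup\C v^2$ and write $\omega(t)=a+bt+ct^2$ and $W_j=\gen{\omega^j}$. We call $\omega$ \emph{exceptional} if its roots are $p,pq^{2r}$ with $p\neq0$ and $r\geq1$. Otherwise we set $r=\infty$.

\begin{lem}\label{constants}
For $i,j\geq1$ we have
\begin{align*}
\{\omega^i,\omega^j\}&=-q^2(q-q^{-1})^2[i][j][i+j]\,b\,\omega^{i+j-1},\\
\{\omega,\omega^j\}_2&=q^4[2][j]^2\big((q^j+q^{-j})^2ac-b^2\big)\,\omega^{j-1},\\
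\{\omega^j,\omega^j\}_2&=q^4[2j]^2[4j-2]\,ac\,\omega^{2j-2}\qquad\text{if }b=0.
\end{align*}
The second element is zero if and only if $j=r$.
\end{lem}

\begin{proof}
Let $\theta$ be conjugation by $\omega$, so that $\theta(t)=q^{-2}t$. Then
\[
\omega^{-i}\{\omega^i,\omega^j\}\omega^{-j}=\big([2j]\theta^{-i}-[2i+2j]+[2i]\theta^j\big)z.
\]
We have $z=(at^{-1}+q^2b+q^4ct)\omega^{-1}$, and the operator kills the two outer terms. This gives the first formula.

By Proposition \ref{existence} the other two elements are multiples of the stated powers of $\omega$. Apply $\pi$ and put $t=0$. The elements $\omega^j$, $F\omega^j$, $F^2\omega^j$ take the values
\[
a^j,\qquad q^{2-j}[j]a^{j-1}b,\qquad q^{5-2j}a^{j-2}\big([2j]ac+[j][j-1]b^2\big)
\]
by \eqref{inner}. Substitution in Lemma \ref{products} gives the scalars for $a\neq0$, and continuity gives them in general. The last assertion follows from the relation between roots and coefficients.
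\end{proof}

\begin{prop}\label{spheres}
We have $h(W_jW_j)\neq0$ for $j<r$. The algebra $B_\omega$ has no nonzero proper invariant left ideal, except $I=\bigoplus_{j\geq r}W_j$ when $\omega$ is exceptional. Its coideal subalgebras are $\C$, $B_\omega$ and those in (3a) and (3c).
\end{prop}

\begin{proof}
The space $W_1W_j$ contains $W_{j+1}$, and it contains $W_{j-1}$ for $1\leq j\neq r$. This gives the assertion on ideals. For $j<r$ it also gives $1\in W_1^jW_j\subset\sum_{i\leq j}W_iW_j$, whence $h(W_jW_j)\neq0$.

Let $A=\bigoplus_{j\in\Lambda}W_j\neq\C$ be a subalgebra. Suppose $b\neq0$. If $0<j\in\Lambda$, then $2j-1\in\Lambda$, so $\Lambda$ is cofinite in $\N$. By Lemma \ref{conductor}, either $A=B_\omega$, or $r<\infty$ and $A\supset I$. In the second case assume $A\neq\C+I$, and take $j\in\Lambda$ with $0<j<r$. Since $W_j\subset W_1W_j$, we get $h(W_1W_jW_j)\neq0$. Hence $W_1\subset W_jW_j\subset A$, and $A=B_\omega$.

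Suppose $b=0$. Then $ac\neq0$, the roots are opposite and $r=\infty$. If $0<j\in\Lambda$, then $2j-2\in\Lambda$, so $\Lambda$ is cofinite in $\N$ or in $2\N$. By Lemma \ref{conductor}, $A$ contains a nonzero invariant left ideal of $B_\omega$ or of $\gen{\C[\omega^2]}$, respectively. This ideal contains $1$, because $h(W_jW_j)\neq0$ for all $j$.
\end{proof}

\begin{lem}\label{standard}
Each $L_d$ has no nonzero proper invariant left $L_0$-submodule. A coideal subalgebra containing $L_0$ is of the form $H_\Lambda$.
\end{lem}

\begin{proof}
Let $0\neq X\subset L_d$ be an invariant submodule. Then $L_{-d}X$ is a nonzero invariant left ideal of the non-exceptional sphere $L_0=B_{xv}$. So it contains $1$, and $L_d\subset L_dL_{-d}X\subset X$.

Let $A\supset L_0$ and $f\in A\cap R_n$. Conjugation by $xv$ has distinct eigenvalues on the monomials in $R_n$. Hence the span of the elements $(xv)^{n-i}f(xv)^i$, $0\leq i\leq n$, contains $(xv)^nf'$ for every monomial $f'$ occurring in $f$. By the first part, $A$ contains the space $L_d$ in which $f'$ lies.
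\end{proof}

\section{Classification of coideal subalgebras: generic case}

We prove Theorem \ref{main}. Let $A\neq\C$ be a coideal subalgebra, put $S=A^+$, and let $D\subset\cD$ be the graded quotient ring of $S$. We say that $A$ is \emph{multiplicity free} if $\dim S_n\leq1$ for all $n$, or equivalently if $D_0=\C$.

\medskip
(I) \emph{The multiplicity free case.} Here $D$ is a Laurent polynomial ring in one element. Take $0\neq f\in S_m$ with $m>0$, and let $\theta$ be conjugation by $f$. The element
\[
f^{-1}\{f,f\}f^{-1}=[m](\theta^{-1}-q^m-q^{-m}+\theta)z
\]
lies in $D$, so it commutes with $f$. Hence $(\theta-1)(\theta-q^m)(\theta-q^{-m})z=0$, and $z$ is a sum of eigenvectors for the eigenvalues $1,q^{\pm m}$. Since $\theta(t)=q^{-m}t$, the centralizer of $f$ in $\cD$ has degree zero part $\C$. It is therefore commutative, with components of dimension at most one. It follows that $z=(c_{-1}t^{-1}+c_0+c_1t)\omega^{-1}$ for scalars $c_i$ and some $\omega\in\cD_2$ commuting with $f$. Thus $\omega=xv(c_{-1}t^{-1}+c_0+c_1t)$ lies in $R_2$, and $S$ lies in the centralizer of $\omega$.

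If $\omega\in\C x^2$, then $S\subset\C[x]$ and we are in (5). The case $\omega\in\C v^2$ is its mirror image. Let $\omega$ be neither. If $S$ has no odd part, then $A\subset B_\omega$ and Proposition \ref{spheres} applies.

Otherwise $\omega=g^2$ for some $g\in\cD_1$, that is, $\omega(t)=g(t)g(q^{-1}t)$. Then $\omega(t)$ has even degree and even order at $0$, so it has two nonzero roots. For every $p$ we also have $\sum_i(-1)^i\ord_{pq^i}\omega=0$. Hence the roots are $p,pq^k$ with $k>0$ odd. Let $A'=M(\varphi,\varphi)$ be the algebra (3b). It is multiplicity free, so $\eta$ commutes with $\omega$. In odd degree $n>0$ the centralizer of $\omega$ is spanned by $\eta\omega^{(n-k)/2}$. This element has order $\varphi(a)-\varphi(q^{-n}a)$ at $a$, so it has a pole if $n<k$. Therefore $A\subset A'$.

By Proposition \ref{spheres} the even part of $A$ is $B_\omega$. So Lemma \ref{conductor} applies, and $A$ contains a nonzero invariant left ideal of $A'$. Its even part is a nonzero invariant left ideal of $B_\omega$, and thus contains $1$. Hence $A=A'$.

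\medskip
From now on $A$ is not multiplicity free. We first determine $D$.

\begin{lem}\label{birational}
There is $m\geq1$ such that $S\subset H_{m\Z}^+\subset D$.
\end{lem}

\begin{proof}
For nonzero $f\in S_l$ and $g\in S_n$ with $l,n>0$, the element
\[
f^{-1}\{f,g\}g^{-1}=[n]f^{-1}zf-[l+n]z+[l]gzg^{-1}
\]
lies in $D$. Subtract the same expression for another $g'\in S_n$ and conjugate by $g^{-1}$. We find $z-\phi z\phi^{-1}\in D$ for $\phi=g^{-1}g'$, and every nonzero $\phi\in D_0$ has this form. With $\phi^\sigma(t)=\phi(q^2t)$ this reads
\[
\frac{\phi^\sigma-\phi}{\phi^\sigma}\,z\in D.
\]
Take $\phi$ nonconstant, so that $\phi^\sigma\neq\phi$. The ratio of the expressions for $\phi$ and $\phi+1$ shows $\phi^\sigma\in D_0$. Hence $z\in D$, and $D_0$ is stable under $\sigma$.

Let $t^e+a_1t^{e-1}+\dots+a_e=0$ be the minimal equation of $t$ over $D_0$. Applying $\sigma$ gives $a_e^\sigma=q^{2e}a_e$. So $a_e\in\C^\times t^e$ and $D_0=\C(t^e)$. For $0\neq f\in D_n$, conjugation by $z$ shows $f(q^2t)/f(t)\in\C(t^e)$. If $\epsilon^e=1$, then $f(\epsilon t)/f(t)$ is therefore fixed by $\sigma$, and so is constant. Thus $D_n$ is spanned over $D_0$ by a monomial. The pairs $(i,j)\in\Z^2$ with $x^iv^j\in D$ form a group containing $(1,1)$ and $(-e,e)$. Such a group is defined by a congruence $i\equiv j\bmod m$.
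\end{proof}

Up to mirror image, three cases remain.

\medskip
(II) \emph{The case $A\subset\C\oplus H_{>0}$.} Define the \emph{height} $\lambda\in(0,1]$ of $A$ as the supremum of $j/i$ over the nonconstant monomials $x^iv^j$ occurring in $S$. Then $A\subset P=P_{m,\lambda}$.

\begin{prop}\label{height}
The algebra $A$ is finitely generated if and only if this supremum is attained. In that case $\lambda<1$ is rational, $P$ is a finitely generated left $A$-module, and $A\supset P^N_{m,\lambda}$ for some $N$.
\end{prop}

\begin{proof}
Suppose that $\gen{f_1,\dots,f_k}$ generates $A$, and let $\lambda'$ be the largest ratio $j/i$ occurring in $f_1,\dots,f_k$. Since $P_{m,\lambda'}$ is an algebra, $\lambda=\lambda'$.

Conversely, let the supremum be attained. Then $\ini A$ contains some $x^iv^j$ with $0<j=\lambda i<i$. By Lemma \ref{square} it also contains $x^{2(i-j)}$. These two monomials generate a noetherian algebra. As they lie on the two edges of the cone $0\leq j\leq\lambda i$, the algebra $P^+$ is a finite module over it. So $(\ini A)^+$ is a finitely generated algebra over which $P^+$ is finite. By induction on leading monomials the same holds for $S$. Hence $A$ is finitely generated, and Lemma \ref{conductor} applies to $A\subset P$.

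The resulting left ideal $J\subset A$ satisfies $J^2\subset J$. Lemma \ref{square}, applied to $\ini J$, gives $x^k\in J$ for some $k$. Then $A\supset\gen{P^+x^k}=P_{m,\lambda}^{\lambda k}$.
\end{proof}

An arbitrary $A$ in case (II) is an increasing union of finitely generated coideal subalgebras which are not multiplicity free. So it belongs to (6).

\medskip
(III) \emph{The case $A\subset H_\N$, $A\not\subset\C\oplus H_{>0}$.} The coideal subalgebra $L_0\cap\ini A$ is not $\C$, so it is $L_0$ by Proposition \ref{spheres}. By Lemma \ref{standard}, $\ini A=H_\Lambda$ for a submonoid $\Lambda\neq\{0\}$ of $\N$. Hence $S$ contains an element $\omega=xv+\alpha x^2$, and the $x^d\omega^j$ with $d\in\Lambda$, $j\in\N$ form a basis of $S$.

If $xv\in S$, then $A\supset L_0$ and we are in (1). Otherwise $\alpha\neq0$ and $2\notin\Lambda$. The identity
\[
\omega x^d-q^dx^d\omega=\alpha(1-q^d)x^{d+2}
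\]
gives $d+2\in\Lambda$ for $0<d\in\Lambda$. The above basis now shows $A\subset B_\omega\oplus H_{\Lambda\setminus\{0\}}$. The multiplicities agree, so we are in (2).

\medskip
(IV) \emph{The case $A\not\subset H_\N$, $A\not\subset H_{-\N}$.} The even part $A\cap H_{2\Z}$ satisfies the same assumptions, as one sees by taking products. We assume $A\subset H_{2\Z}$ until Step 4. Then $m$ is even, and $S_{2n}\neq0$ for large $n$ because $D_2\neq0$.

By Lemma \ref{square}, $\ini A$ contains a positive power of $v$. So for some $n>0$ there is $f\in S_{2n}$ with $\deg f(t)=2n$. The same argument with the opposite order of the $L_d$ gives an element of $S$ of positive degree with $f(0)\neq0$.

\smallskip
\emph{Step 1: common roots.} For $a\in\C^\times$ put $\mu_n(a)=\min\{\ord_af\mid f\in S_{2n}\}$. Choose finitely many nonzero homogeneous elements of $S$ whose degrees generate the monoid of all degrees of $S$. For large $n$ none of them vanishes at $q^{-2n}a$. Multiplying by them on the right, we get $\mu_{n+n'}(a)\leq\mu_n(a)$ for large $n$ whenever $S_{2n'}\neq0$. So $\mu_n(a)$ is eventually equal to a constant $\varphi(a)$. The product formula gives
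\begin{equation}\label{phi}
\ord_af\geq\varphi(a)-\varphi(q^{-2n}a)\qquad(f\in S_{2n}).
\end{equation}

Fix a nonzero homogeneous $g\in S$ of positive degree. Since $\varphi(a)\leq\ord_ag^k$ for large $k$, the function $\varphi$ is bounded by $\deg g(t)$. For the same reason it vanishes outside the sets $pq^{2\N}$ with $g(p)=0$.

Next take $n$ large and $f\in S_{2n}$ with $\ord_{q^2a}f=\varphi(q^2a)$. At $a$, the element $zfg$ has order exactly $\varphi(q^2a)$, while $fzg$, $fgz$ and $\{f,g\}\in S$ have order at least $\varphi(a)$. Hence $\varphi(q^2a)\geq\varphi(a)$.

These properties show that $\varphi=\chi_{p_1}+\dots+\chi_{p_s}$ is a step function. By \eqref{phi} the elements of $S_{2n}$ have $sn$ common roots, counted with multiplicity. As $A$ is not multiplicity free, $s\leq1$.

If $s=0$, put $A'=H_{m\Z}$. If $\varphi=\chi_p$, put $A'=M_p$. In the latter case $m=2$. Indeed, for $\epsilon^m=1$ and homogeneous $f\in S$, the polynomial $f(\epsilon^2t)$ is a multiple of $f(t)$, and this forces $\epsilon^2p=p$. So in both cases $S\subset A'^+\subset D$.

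\smallskip
\emph{Step 2: finiteness.} Put $\Pi_n=1$ if $s=0$, and $\Pi_n=\prod_{i=0}^{n-1}(t-pq^{2i})$ if $s=1$. Let $e=2-s$ and
\[
T_{2n}=\Pi_n\,\C[t]_{\leq en}\,x^{2n}.
\]
Thus $T=\bigoplus_n T_{2n}$ is $H_{2\Z}^+$ or $M_p^+$. For $f\in S_{2n}$ write $f(t)=\Pi_n\hat f$, and regard $\hat f$ as a binary form of degree $en$. For $N\geq n$ we have
\[
f\,T_{2N-2n}=\Pi_N\,\hat f\,\C[t]_{\leq e(N-n)}\,x^{2N}.
\]
The forms $\hat f$ of positive degree have no common zero on $\mathbb P^1$. At points of $\C^\times$ this is the definition of $\varphi$, and at $0$ and $\infty$ it was shown before Step 1. So finitely many of them generate an ideal containing all forms of large degree. Hence $T$ is a finitely generated left $S$-module, and so is its direct summand $A'^+$. By Lemma \ref{conductor}, $A$ contains a nonzero invariant left ideal $J$ of $A'$ with $JA\subset J$.

\smallskip
\emph{Step 3: identification.} If $s=0$, then $h(A'J)=h(HJ)\neq0$. So $1\in J$ and $A=H_{m\Z}$.

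Let $s=1$. We have $\ini M_p=H_{-2\N}$. If $J'$ is a nonzero invariant left ideal of $M_p$, Lemma \ref{standard} gives $\ini J'=\bigoplus_{k\geq r}L_{-2k}$, where $2r$ is the least degree of $J'^+$. Take this $r$ for $J$. Then $J$, $J_{p,r}$ and $J+J_{p,r}$ have the same least degree, hence the same multiplicities. Thus $J=J_{p,r}$.

If $r=0$, then $A=M_p$. Otherwise take $0\neq f\in J\cap R_{2r}$. Its roots are exactly the $pq^{2i}$ with $0\leq i<2r$. For $g\in S_{2n}$, the relation $fg\in J$ gives $g(pq^{2i})=0$ for $r\leq i<r+n$. By \eqref{meet},
\[
J_{p,r}\subset A\subset M_p\cap M_{pq^{2r}}=B_\omega+J_{p,r}.
\]
Proposition \ref{spheres}, applied to $A\cap B_\omega$, shows that $A$ is in (4).

\smallskip
\emph{Step 4: the odd part.} We drop the assumption $A\subset H_{2\Z}$. If the even part of $A$ is $H_{m\Z}$, then $A$ is in (1) by Lemma \ref{standard}. Suppose that the even part lies between $J_{p,r}$ and $M_p$, and let $0\neq f\in S_k$ with $k$ odd. For $n>k+r$ put $g=\Pi_{n+r}x^{2n}\in J_{p,r}$. Then $fgf\in M_p$ has at least $n+k$ roots in $pq^{2\Z}$. The factor $g(q^{-k}t)$ has none there, and the two other factors have at most $2k$. This contradiction shows that $A$ is even, and Theorem \ref{main} is proved. \qed

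\begin{rem}\label{wild}
Let $P=P_{m,\lambda}$ with $\lambda<1$ rational, and let $d\geq1$. For every invariant subspace $X\subset P\cap H_{[d,2d)}$, the space $\C\oplus X\oplus(P\cap H_{\geq2d})$ is a finitely generated coideal subalgebra of height $\lambda$. The multiplicities in $P\cap H_{[d,2d)}$ are unbounded as $d$ grows. So for fixed $(m,\lambda)$, family (6) contains Grassmannians of arbitrarily large dimension.
\end{rem}

\section{Quantum homogeneous spaces and subalgebras of $C(SU_q(2))$}

We use Skryabin's theorem \cite[Theorem 4.5]{Sk}: a residually finite dimensional noetherian Hopf algebra is left flat over every right noetherian right coideal subalgebra. It applies to $H$, whose elements are separated by $U_q(\mathfrak{sl}_2)$. For the spheres in the next result, compare \cite{MS}.

\begin{cor}\label{flat}
For a coideal subalgebra $A$ the following are equivalent.
\begin{enumerate}
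\item[(i)] $H$ is faithfully flat as a right (equivalently, left) $A$-module.
\item[(ii)] $A$ has no nonzero proper invariant left ideal.
\item[(iii)] The form $h(ab)$ is nondegenerate on $A$.
\item[(iv)] $A$ is $\C$, or $H_{m\Z}$ with $m\geq1$, or $B_\omega$ with $\omega\notin\C x^2\cup\C v^2$ not exceptional, or one of the algebras (3a) and (3b).
\end{enumerate}
\end{cor}

\begin{proof}
The largest proper invariant left ideal of $A$ is $\{a\in A\mid h(Aa)=0\}$. So (ii) and (iii) are equivalent. As the $\gen{R_n}$ are finite dimensional and orthogonal, (iii) is preserved by mirror images.

The algebras in (iv) satisfy these conditions. For $H_{m\Z}$ this is clear. For the others it follows from Proposition \ref{spheres}, after passing to the even part in (3b). Every other algebra listed in Theorem \ref{main} has one of $A\cap H_{>0}$, $A\cap H_{<0}$, $\gen{\omega^r\C[\omega]}$ and $J_{p,r}$ as a nonzero proper invariant left ideal.

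A nonzero invariant left ideal $J$ satisfies $HJ=H$, since $h(HJ)\neq0$. So (i) implies (ii). Conversely assume (iii) and (iv), and filter $A$ by highest weight. The associated graded algebra is the Segre product of $A^+$ and a quantum plane. It is generated by finitely many elements commuting up to scalars, so $A$ is noetherian. By Skryabin's theorem $H$ is left flat. By (iii), $H=A\oplus\{b\mid h(Ab)=0\}$ as a left $A$-module, so the flatness is faithful. Mirror images give the other side.
\end{proof}

\begin{cor}
Let $q$ be real with $0<|q|<1$. Taking closures is a bijection from the algebras of Theorem \ref{main} onto the closed unital subalgebras $\mathcal A\subset C(SU_q(2))$ with $\delta(\mathcal A)\subset\mathcal A\otimes C(SU_q(2))$.
\end{cor}

\begin{proof}
The projections onto the $\gen{R_n}$ are continuous, so $\overline A\cap H=A$. Since $SU_q(2)$ is coamenable, the counit is a weak$^*$ limit of a bounded net of functionals $h(\,\cdot\,b_i)$ with $b_i\in H$. For $a\in\mathcal A$, the elements $(\id\otimes h(\,\cdot\,b_i))\delta(a)$ lie in $\mathcal A\cap H$ and converge to $a$.
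\end{proof}

\begin{rem}
A self-adjoint $A$ satisfies (iii), so the $C^*$-classification for $0<|q|<1$ can be read from Corollary \ref{flat}. With $x^*=y$ and $v^*=-qu$, the sphere $B_\omega$ is self-adjoint exactly when $p\mapsto-q^4/\bar p$ interchanges the two roots of $\omega$ in $\mathbb P^1$. In (3a) this means $|p|=q^2$, which is type $D_\infty^*$ of \cite{T}. In (3b) it means $|p|^2=-q^{4-k}$. So for $q<0$ there is one such algebra for every odd $k$, up to the $\beta_s$ with $|s|=1$. These algebras are multiplicity free, and their diagram is the half-line with a loop, a graph covered by \cite{DY}. In the first arXiv version of \cite{T}, the algebra with $k=1$ is assigned type $D_1$, and those with $k\geq3$ are absent.
\end{rem}

\section{Classification of coideal subalgebras: odd order case}

We call a coideal subalgebra $A$ \emph{saturated} if $A=H\cap\Frac A$. If $H$ is left faithfully flat over $A$, then $aH\cap A=aA$ for $a\in A$, so $A$ is saturated. The same holds on the right. Let $G=SL_2(\C)$ act on $\mathcal O(G)$ and on $k=\C(G)$ by left translations.

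Recall that the subfields of $k$ containing $\C$ and stable under right translations are the $k^\Gamma$, for closed subgroups $\Gamma\subset G$ \cite{AK}. It is enough to assume stability under the Lie algebra. Indeed, for $c$ in such a subfield, the Taylor coefficients of $c(gg')$ in $g'$ lie in the subfield, so this rational function of $g'$ is defined over it.

Let $q$ have odd order $\ell\geq3$. We use the following standard facts; see \cite{DL}. The elements $x^\ell,u^\ell,v^\ell,y^\ell$ generate a central Hopf subalgebra $Z\cong\mathcal O(G)$, over which $H$ is projective of rank $\ell^3$. It is the algebra of invariants of the small quantum group $\mathfrak u$ generated by $E,F,K$, and the quotient Hopf algebra of $H$ by $Z$ is $\mathfrak u^*$. Invariant subspaces of $H$ are submodules for Lusztig's divided power algebra $U$, which acts on $Z$ through the Lie algebra of $G$. The highest weight vectors for $U$ span $R$. The action of $U$ extends to $\Frac H=H\otimes_Zk$ and preserves $\Frac A$ for every coideal subalgebra $A$.

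For $f\in R$ let $C_f$ be the smallest coideal subalgebra containing $Z$ and $f$. For $0\neq a\in R_1$ put $\zeta_a=a^{-1}F(a)$. If $C\supset Z$ is a coideal subalgebra, $\Aut C$ denotes its group of $U$-linear algebra automorphisms. Each of them acts on $Z$ by some $g\in G$.

\begin{thm}\label{odd}
The saturated coideal subalgebras of $H$ are the fixed algebras $C^\Gamma$, where $\Gamma$ is a subgroup of $\Aut C$ and $C$ is one of the following.
\begin{enumerate}
\item $C=Z$, with $\Aut C=G$.
\item $C=H_{m\Z}$ with $m\mid\ell$. The automorphisms are the $\beta_s$.
\item $C=C_f$ with $f=x^m$ or $v^m$, $m\mid\ell$, $m<\ell$. The automorphisms are the pairs $(g,\kappa)\in G\times\C^\times$ with $g(f^{\ell/m})=(\kappa f)^{\ell/m}$.
\item $C=C_f$ with $f\in R_2$ not a multiple of a monomial. The automorphisms are the pairs $(g,\kappa)$ with $g(f^\ell)=\kappa f^\ell$, where $\kappa=1$ if $xv$ occurs in $f$ and $\kappa=\pm1$ otherwise.
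\item $C=H\cap k(\zeta_a)$. The automorphisms fix $\zeta_a$, and they form the Borel subgroup of $G$ fixing $\zeta_a^\ell\in k$.
\end{enumerate}
In (3) and (4), the pair $(g,\kappa)$ acts by $g$ on $Z$ and sends $f$ to $\kappa f$.
\end{thm}

\begin{proof}
\emph{Descent.} Let $Q\subset\Frac H$ be a $U$-stable division subalgebra. We claim
\begin{equation}\label{disjoint}
Qk\cong Q\otimes_{Q\cap k}k.
\end{equation}
Otherwise take a shortest relation $\sum a_ic_i=0$ with $a_i\in Q$, $a_1=1$, and $c_i\in k$ independent over $Q\cap k$. The $k$-linear operators $E$, $F$ and $K-1$ shorten it. So they kill all $a_i$, and $a_i\in Q\cap k$, a contradiction.

Also $H$ is the locally $U$-finite part of $\Frac H$. Indeed, for a finite dimensional submodule $X$, the ideal $\{c\in Z\mid cX\subset H\}$ is nonzero and $U$-stable, so it is $Z$. Hence $U$-linear automorphisms of $Qk$ preserve $H\cap Qk$.

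Now let $A$ be saturated and $Q=\Frac A$. Then $Q\cap k=k^\Gamma$ for some $\Gamma$. By \eqref{disjoint}, $\Gamma$ acts $U$-linearly on $Qk$ with fixed algebra $Q$. So $A=C^\Gamma$ for $C=H\cap Qk\supset Z$.

\smallskip
\emph{The algebras containing $Z$.} By Takeuchi's equivalence \cite{Ta}, coideal subalgebras containing $Z$ correspond bijectively to coideal subalgebras of $\mathfrak u^*$, and the rank over $Z$ equals the dimension. Comparing ranks gives $C=H\cap Ck$. So every such $C$ is saturated, and hence so is every $C^\Gamma$.

Put $\tilde F=(q-q^{-1})KF$. By \cite[Section 2 and Theorem 4.1]{SS}, these $C$ are the invariants in $H$, for the right action $b\mapsto\xi(b_{(1)})b_{(2)}$, of the following subalgebras $I\subset\mathfrak u$, and $C$ has rank $\ell^3/\dim I$. Apart from $\mathfrak u$ itself, $I$ is generated by
\begin{itemize}
\item $K^{\ell/m}$ with $m\mid\ell$, alone or together with one of $E$ and $\tilde F$; or
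\item one element $\xi$ of $\C E+\C\tilde F+\C(K-1)$; or
\item $E+\mu K$ and $\tilde F+\nu K$ with $(1-q^2)\mu\nu=1$, in which case $\dim I=\ell^2$.
\end{itemize}
The algebra $\mathfrak u$ gives (1), and $K^{\ell/m}$ alone gives (2). The algebra $C_f$ corresponds to the largest $I$ fixing $f$. For $f=x^m$ with $m<\ell$ this $I$ is generated by $K^{\ell/m}$ and $\tilde F$. Together with the mirror image, this gives (3).

A computation with $3\times3$ matrices shows that each $\xi\neq0$ has a one-dimensional kernel on $R_2$. The resulting map of projective planes is linear and bijective, and sends $E,\tilde F,K-1$ to $v^2,x^2,xv$. An element of $R_2$ which is not a multiple of a monomial is fixed by no nontrivial power of $K$. So the remaining $\xi$ give (4).

The algebras $I$ still left have dimension $\ell^2$. For $\zeta=\zeta_a$ we have $E\zeta=1$ and $F\zeta=-q\zeta^2$, and the divided powers also preserve $\C[\zeta]$. By \eqref{leibniz}, $\zeta^\ell\in k$. Since $K\zeta=q^{-2}\zeta$, the field $k(\zeta)$ has degree $\ell$ over $k$, and $\zeta$ is its only element with this $K$-eigenvalue and with $E\zeta=1$. As $x^{-1}u\neq v^{-1}y$, distinct lines $\C a$ give distinct $\zeta_a$, hence distinct algebras of rank $\ell$. The $\beta_s$ have two fixed points and one further orbit, both on the lines in $R_1$ and on the algebras of rank $\ell$. So these algebras are those in (5).

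\smallskip
\emph{Automorphisms.} Case (1) is clear. In (2) with $m=1$, automorphisms come from characters of $H$ and are the $\beta_s$. If $m>1$, an automorphism preserves $C\cap R_2=\C xv$. The formulas of Lemma \ref{constants} with $i=j=1$ remain valid by specialization, and $[2]\neq0$. So the automorphism fixes $xv$, hence $L_0$. Since $H$ is strongly graded, Takeuchi's equivalence applies to $L_0\subset H$. It shows that the $L_d$ are simple and pairwise non-isomorphic equivariant $L_0$-modules. Thus the automorphism is scalar on each $L_d$, and it is some $\beta_s$.

In (5), an automorphism fixes $\zeta$ by the uniqueness above. The stable subfield $\C(\zeta^\ell)$ has transcendence degree one, so it is the fixed field of a Borel subgroup. This subgroup acts on $k(\zeta)$ by \eqref{disjoint}.

In (3) and (4), $f$ spans $C\cap R_{|f|}$, so an automorphism is determined by a pair $(g,\kappa)$. In (4), Lemma \ref{constants} restricts $\kappa$ as stated. Let $B$ be the algebra generated by $\gen f$, and let $Q=\Frac B$. Every permitted $\kappa$ is realized on $B$ by some $\beta_s$. By \eqref{disjoint}, a pair occurs exactly when its two members agree on $Q\cap k$.

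For $f=x^m$, the algebra $Q$ is spanned by $\ell^2/m$ monomials over $\C(x^\ell,u^\ell)$. This number is the rank of $C$, so $Q\cap k=\C(x^\ell,u^\ell)$. This proves (3).

In (4), $f^\ell$ is a quadratic form in $x^\ell,v^\ell$. Its stabilizer in $G$ is a maximal torus, or the product of $\{\pm1\}$ and a one-dimensional unipotent group. Write $Q\cap k=k^{\Gamma'}$. Then $\Gamma'$ lies in this stabilizer and contains $-1$. Specialization from generic $q$ gives $\dim(\C+\gen f)^n\leq(n+1)^2$. Since $B$ is an affine PI domain, the center of $Q$ has transcendence degree at most two. So $\dim\Gamma'\geq1$, and $\Gamma'$ is the whole stabilizer. Hence $Q\cap k$ is the smallest stable subfield containing $f^\ell$, which proves (4).
\end{proof}

\section{Classification of coideal subalgebras: $q=-1$ case}

Let $q=-1$ and $d=\operatorname{diag}(\sqrt{-1},-\sqrt{-1})\in G$. Let $\tau$ be the Hopf automorphism of $\mathcal O(G)$ given by conjugation by $d$. It changes the signs of $u$ and $v$. The defining relations show that $H$ is the coalgebra $\mathcal O(G)$ with the product $a*b=a\,\tau^{|a|}(b)$. This is an instance of graded twisting \cite{BNY}. On invariant subspaces, $\tau$ has the same effect as left translation by $d$.

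If $A$ is self-adjoint, then $A$ is a direct summand of the left $A$-module $H$, as in the proof of Corollary \ref{flat}. Since $H$ is a domain, $A$ is saturated. So the following theorem covers the algebras considered in \cite{T}. For a character $\chi$ of $\Gamma\subset G$, let $\mathcal O(G)^\chi$ be the corresponding space of semi-invariants.

\begin{thm}
The saturated coideal subalgebras of $H$ are the spaces $\mathcal O(G)^\Gamma$ and $\mathcal O(G)^\Gamma\oplus\mathcal O(G)^\chi$, where $\Gamma$ is a closed subgroup containing $-1$. In the second case $d$ normalizes $\Gamma$, and $\chi$ is a character of $\Gamma$ with $\chi(-1)=-1$ and $\chi(d\gamma d^{-1})=\chi(\gamma)^{-1}$.
\end{thm}

\begin{proof}
Write an invariant subspace containing $1$ as $A_0\oplus A_1$, according to the parity of the weight. It is a subalgebra of $H$ if and only if, in $\mathcal O(G)$,
\[
A_0A_j\subset A_j,\qquad A_1\tau(A_j)\subset A_{j+1}\qquad(j\in\Z/2).
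\]
The stated spaces satisfy these conditions. They are saturated, because denominators can be chosen in $A_0$.

Conversely let $A$ be saturated. Then $\Frac A_0=k^\Gamma$ and $A_0=\mathcal O(G)^\Gamma$, with $-1\in\Gamma$. Suppose $A_1\neq0$. For nonzero $a,a'\in A_1$ we have $a'/a=a'\tau(a)/(a\tau(a))\in k^\Gamma$. So for $\gamma\in\Gamma$ the function $\gamma(a)/a$ does not depend on $a$. It is therefore fixed by right translations, and is a constant $\chi(\gamma)$. Thus $A_1\subset\mathcal O(G)^\chi$ and $\chi(-1)=-1$.

The inclusion $A_1\tau(A_0)\subset A_1$ gives $\tau(A_0)=A_0$, so $d$ normalizes $\Gamma$. The inclusion $A_1\tau(A_1)\subset A_0$ gives $\chi(\gamma)\chi(d\gamma d^{-1})=1$. Finally, every $b\in\mathcal O(G)^\chi$ satisfies $b*a\in A_0$, so $b\in A$ by saturation.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} E. Abe and T. Kanno, \emph{Some remarks on algebraic groups}, T\^ohoku Math. J. \textbf{11} (1959).

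\bibitem{AG} N. Andruskiewitsch and G. A. Garc\'ia, \emph{Quantum subgroups of a simple quantum group at roots of 1}, arXiv:0707.0070.

\bibitem{AS} M. Artin and J. T. Stafford, \emph{Noncommutative graded domains with quadratic growth}, Invent. Math. \textbf{122} (1995).

\bibitem{BNY} J. Bichon, S. Neshveyev and M. Yamashita, \emph{Graded twisting of categories and quantum groups by group actions}, Ann. Inst. Fourier \textbf{66} (2016).

\bibitem{DY} K. De Commer and M. Yamashita, \emph{Tannaka--Kre\u{\i}n duality for compact quantum homogeneous spaces. II. Classification of quantum homogeneous spaces for quantum $SU(2)$}, arXiv:1212.3413.

\bibitem{DL} C. De Concini and V. Lyubashenko, \emph{Quantum function algebra at roots of 1}, Adv. Math. \textbf{108} (1994).

\bibitem{GV} G. A. Garc\'ia and J. Vallejos, \emph{Quantum subgroups of $SL_q(2)$ at roots of unity of arbitrary order}, arXiv:2602.12366.

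\bibitem{MS} E. F. M\"uller and H.-J. Schneider, \emph{Quantum homogeneous spaces with faithfully flat module structures}, Israel J. Math. \textbf{111} (1999).

\bibitem{Pod} P. Podle\'s, \emph{Quantum spheres}, Lett. Math. Phys. \textbf{14} (1987).

\bibitem{Pop} V. L. Popov, \emph{Quasihomogeneous affine algebraic varieties of the group $SL(2)$}, Math. USSR Izv. \textbf{7} (1973).

\bibitem{SS} K. Shimizu and R. Sugitani, \emph{Coideal subalgebras of quantum $SL_2$ at roots of unity}, arXiv:2410.10064.

\bibitem{Sk} S. Skryabin, \emph{Flatness of Noetherian Hopf algebras over coideal subalgebras}, arXiv:2001.02848.

\bibitem{Ta} M. Takeuchi, \emph{Relative Hopf modules---equivalences and freeness criteria}, J. Algebra \textbf{60} (1979).

\bibitem{T} R. Tomatsu, \emph{Compact quantum ergodic systems}, J. Funct. Anal. \textbf{254} (2008); arXiv:math/0412012.

\bibitem{V} K. Vocke, \emph{On right coideal subalgebras of quantum groups}, arXiv:1804.10007.

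\bibitem{W} A. Wassermann, \emph{Ergodic actions of compact groups on operator algebras. III. Classification for $SU(2)$}, Invent. Math. \textbf{93} (1988).

\end{thebibliography}

\end{document}
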